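\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\thalf}{\tfrac12}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Nonvanishing of Dirichlet $L$-functions from Weil's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $L(\frac12,\chi)\neq0$ for more than $\frac5{13}$ of the primitive characters $\chi$ modulo a large prime. Its deepest input is Weil's bound for a single Kloosterman sum. The argument gives the proportion $\frac7{18}$, and one further step gives $\frac25$.
\end{abstract}

\maketitle

\section{Introduction}

Khan, Mili\'cevi\'c and Ngo \cite{KMN} proved that $L(\frac12,\chi)\neq0$ for at least $\frac5{13}-\epsilon$ of the primitive characters modulo any prime that is large in terms of $\epsilon$. The purpose of this paper is to give a simpler proof of their theorem. As $\frac7{18}>\frac5{13}$, it is contained in the following statement.

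\begin{theorem}\label{thm:main}
Let $p$ be a sufficiently large prime. Then $L(\frac12,\chi)\neq0$ for at least $\frac7{18}$ of the even primitive characters $\chi$ modulo $p$, and for at least $\frac7{18}$ of the odd ones.
\end{theorem}

A positive proportion was first obtained by Balasubramanian and Murty \cite{BM}. Iwaniec and Sarnak \cite{IS} reached $\frac13$, and Bui \cite{Bui} reached $0.3411$. Michel and VanderKam \cite{MV} recovered $\frac13$ with a two-piece mollifier, which underlies the later work: $\frac38$ for prime moduli by Khan and Ngo \cite{KN}, then $\frac5{13}$ in \cite{KMN}, and $\frac7{19}$ for general moduli by Qin and Wu \cite{QW}. Recently Durkan and Pearce-Crump \cite{DPC} obtained $\frac38$ for general moduli, $\frac5{13}$ for squarefree moduli, and $\frac25$ for a special family of composite moduli.

The proofs of $\frac5{13}$ in \cite{KMN,DPC} rest on an asymptotic formula for a mollified second moment. The main terms are taken from earlier work. The remainder is cut into dyadic ranges, and Poisson summation is applied in one of two ways according to the range. H\"older's inequality then leads to sums of products of four Kloosterman sums, which are bounded by \cite[Proposition 3.2]{FGKM}, a consequence of the work of Deligne and Katz.

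None of these steps occurs here, and we quote no result on moments of $L$-functions. Apart from elementary estimates for arithmetic functions, we use three textbook facts: the approximate functional equation for $L(\frac12,\chi)$, the additive large sieve, and Weil's bound. After the proof is complete, we show in Section \ref{sect:optimization} how to replace $\frac7{18}$ by $\frac25$.

{\bf Convention.} Asymptotic notation refers to $p\to\infty$. The letter $\ell$ denotes a prime, $e(x)=e^{2\pi ix}$, and $\overline n$ is the inverse of an integer $n$ modulo $p$. We fix $\kappa\in\{0,1\}$, write $\E$ for the average over the primitive $\chi\bmod p$ with $\chi(-1)=(-1)^\kappa$, and put $\|f\|^2=\E|f|^2$. We set
\[
T=\exp\Big(\frac{\log p}{\sqrt{\log\log p}}\Big),\qquad M=\frac{p^{1/2}}{T^2},\qquad R=\frac pT,\qquad t_x=\frac{\log x}{\log p}.
\]
Thus $T=p^{o(1)}$, while $\log p$ and the number of divisors of any $n\le p^2$ are $T^{o(1)}$.

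\section{The idea and an outline of the proof}

Let $A(\chi)$ be a mollifier of length $M$, and let $Z=L(\frac12,\chi)A(\chi)$. We apply the Cauchy--Schwarz inequality to $\re Z$. If
\[
\varepsilon_\chi=i^{-\kappa}p^{-1/2}\sum_{x\bmod p}\chi(x)e(x/p)
\]
is the root number, then $2\re Z=L(\frac12,\chi)(A+\overline{\varepsilon_\chi A})$, so this amounts to using the mollifier of Michel and VanderKam. Its advantage comes from the identity
\begin{equation}\label{real}
\|\re f\|^2=\thalf\|f\|^2+\thalf\re\E f^2,
\end{equation}
by which taking the real part halves the mean square whenever $\E f^2=0$. Earlier proofs shorten the two pieces of the mollifier until the cross term, here $\E Z^2$, can be evaluated. That evaluation is the hard part of \cite{KN,KMN}.

We keep the full length $p^{1/2-o(1)}$ and do not evaluate $\E Z^2$. A suitable use of the approximate functional equation gives $Z\approx1+U+V_1+V_2$, where
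\[
U=\sum_{1<r\le R}u_r\chi(r),\qquad V_1+V_2=\varepsilon_\chi\sum_{\substack{a\le b\le M\\(a,b)=1}}v_{a,b}\overline\chi(a)\chi(b),
\]
and $V_1$ consists of the terms with $ab\le M$. The three sums are nearly orthogonal, and their mean squares come from diagonal terms. For $F=U+V_1$, Weil's bound shows in a few lines that $\E F^2=o(1)$. All the difficult terms therefore involve $V_2$. But $V_2$ carries only about $5\%$ of the variance of $Z$, and we can afford to dispose of it by the triangle inequality.

This splitting is the new point, and the techniques applied to the pieces are standard. In particular, the change of variables \eqref{zy} below is Selberg's diagonalization, used for this problem in \cite{IS}, and the first bound of Lemma \ref{lem:diagonal} is a mean square of sieve weights of the kind studied by Graham \cite{Gra}.

\section{Mollified moments}

\subsection{The mollifier}

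Recall the elementary estimates
\begin{equation}\label{mertens}
\sum_{b\le x}\frac{\mu^2(b)}{\varphi(b)}=\log x+O(1),\qquad\sum_{\ell\le x}\frac{\log\ell}{\ell}=\log x+O(1)\qquad(x\ge1).
\end{equation}
They show that the masses $\mu^2(b)/(\varphi(b)\log p)$ at the points $t_b$ with $b\le M$ converge weakly to Lebesgue measure on $[0,\frac12]$. So do the masses $\log\ell/(\ell\log p)$ at the points $t_\ell$ with $\ell\le M$. This is how sums will be replaced by integrals.

Let $w(t)=3-4t$, so that
\begin{equation}\label{integrals}
\begin{aligned}
\int_0^{1/2}w(t)\,dt&=1,&\int_0^{1/2}w(t)^2\,dt&=\frac{13}6,\\
\int_0^{1/2}t\,w(t)^2\,dt&=\frac38,&\qquad\int_{1/4}^{1/2}(2t-\thalf)w(t)^2\,dt&=\frac{11}{96}.
\end{aligned}
\end{equation}
Put $z_b=0$ for $b>M$, and define
\begin{equation}\label{zy}
z_b=\frac{\mu(b)\,w(t_b)}{\varphi(b)\log p}\quad(b\le M),\qquad y_m=m\sum_{k\ge1}\mu(k)z_{km}.
\end{equation}
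The $y_m$ are supported on squarefree $m\le M$, and M\"obius inversion gives
\begin{equation}\label{inversion}
\sum_{m\equiv0\bmod b}\frac{y_m}m=z_b.
\end{equation}
By \eqref{mertens} and \eqref{integrals}, we have $y_1=1+o(1)$ and $y_m\ll m/\varphi(m)\ll T^{o(1)}$. We set
\[
A(\chi)=\sum_{m\le M}\frac{y_m\chi(m)}{\sqrt m},\qquad Z=L(\thalf,\chi)A(\chi),\qquad\lambda_r=\sum_{m\mid r}y_m.
\]

The approximate functional equation \cite[Theorem 5.3]{IK} states that for every $X>0$,
\begin{equation}\label{afe}
L(\thalf,\chi)=\sum_{n\ge1}\frac{\chi(n)}{\sqrt n}W\Big(\frac nX\Big)+\varepsilon_\chi\sum_{n\ge1}\frac{\overline\chi(n)}{\sqrt n}W\Big(\frac{nX}p\Big),
\end{equation}
where $W(x)=\Gamma(c)^{-1}\int_{\pi x^2}^\infty e^{-s}s^{c-1}\,ds$ and $c=\frac14+\frac\kappa2$. We need only that $0\le W\le1$, that $W(x)\to1$ as $x\to0$, and that $W(x)\ll e^{-x^2}$.

Let $\D$ be the set of pairs $(a,b)$ of coprime positive integers with $b\le M$ and $a\le bT^3$. Partition it into
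\[
\D_1=\{a\le b,\ ab\le M\},\qquad\D_2=\{a\le b,\ ab>M\},\qquad\D_3=\{a>b\}.
\]

\begin{lemma}\label{lem:split}
Uniformly in $\chi$, we have $Z=1+U+V_1+V_2+V_3+o(1)$, where
\begin{align*}
U&=\sum_{1<r\le R}u_r\chi(r),&u_r&=\frac{\lambda_r}{\sqrt r}\,W\Big(\frac{rT}R\Big),\\
V_j&=\varepsilon_\chi\sum_{(a,b)\in\D_j}v_{a,b}\overline\chi(a)\chi(b),&v_{a,b}&=z_b\sqrt{\frac ba}\,W\Big(\frac a{bT^2}\Big).
\end{align*}
\end{lemma}

\begin{proof}
Multiply the $m$th term of $A(\chi)$ by \eqref{afe} with $X=p/(mT^2)$, and sum over $m$. This gives
\[
Z=\sum_{r\ge1}u_r\chi(r)+\varepsilon_\chi\sum_{m,n}\frac{y_m\overline\chi(n)\chi(m)}{\sqrt{mn}}W\Big(\frac n{mT^2}\Big).
\]
In the second sum write $n=da$ and $m=db$ with $(a,b)=1$. Here $d\le M<p$, so $|\chi(d)|=1$, and by \eqref{inversion} the sum over $d$ is $v_{a,b}\overline\chi(a)\chi(b)$. When $r>R$ or $a>bT^3$, the argument of $W$ exceeds $T$, so these terms contribute $\ll p^{O(1)}e^{-T^2}=o(1)$. Finally, $u_1=1+o(1)$.
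\end{proof}

\subsection{Diagonal terms}

\begin{lemma}\label{lem:diagonal}
We have
\begin{align*}
\sum_{1<r\le R}u_r^2&\le\frac{43}{24}+o(1),&\sum_{\D_1}v_{a,b}^2&\le\frac{25}{96}+o(1),\\
\sum_{\D_2}v_{a,b}^2&\le\frac{11}{96}+o(1),&\sum_{\D_3}v_{a,b}^2&=o(1).
\end{align*}
\end{lemma}

\begin{proof}
We bound $W$ by $1$ throughout. Opening the square and summing the harmonic series, which is nonempty as $[m,n]\le M^2<R$, we get
\begin{equation}\label{square}
\sum_{r\le R}\frac{\lambda_r^2}r=\sum_{m,n}\frac{y_my_n}{[m,n]}\big(\log R+\gamma-\log[m,n]\big)+O\Big(\frac{M^2T^{o(1)}}R\Big).
\end{equation}
The error is $o(1)$. Let $Q=\sum_{m,n}y_my_n/[m,n]$, and let $Q_\ell$ be the part of this sum with $\ell\mid mn$. Since $[m,n]$ is squarefree, the main term of \eqref{square} is $(\log R+\gamma)Q-\sum_\ell Q_\ell\log\ell$.

The identity $(m,n)=\sum_{b\mid(m,n)}\varphi(b)$ and \eqref{inversion} give
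\[
Q=\sum_b\varphi(b)z_b^2=\sum_{b:\,\ell\nmid b}\varphi(b)\big(z_b^2+(\ell-1)z_{b\ell}^2\big),\qquad Q-Q_\ell=\sum_{b:\,\ell\nmid b}\varphi(b)(z_b-z_{b\ell})^2.
\]
The first equality and \eqref{mertens} show that $(\log R+\gamma)Q=\frac{13}6+o(1)$. Subtracting, we find
\begin{align*}
Q_\ell&=\sum_{b:\,\ell\nmid b}\varphi(b)\big((\ell-2)z_{b\ell}^2+2z_bz_{b\ell}\big)\\
&=\frac1{\ell\log^2p}\sum_{b\le M/\ell}\frac{\mu^2(b)}{\varphi(b)}\big(w(t_{b\ell})^2-2w(t_b)w(t_{b\ell})\big)+O\Big(\frac1{\ell^2\log p}\Big).
\end{align*}
By \eqref{mertens} and \eqref{integrals}, it follows that
\[
\sum_\ell Q_\ell\log\ell=\iint_{0<s<t<1/2}\big(w(t)^2-2w(s)w(t)\big)\,ds\,dt+o(1)=\frac38-1+o(1).
\]
Removing the term $\lambda_1^2=1+o(1)$ from \eqref{square} leaves $\frac{13}6-\frac38+o(1)=\frac{43}{24}+o(1)$.

For the other sums, let $x\ge1$ and $b\le M$. As $\sum_{k\le x/d}1/k=\log x+O(\log2d)$,
\[
\sum_{\substack{a\le x\\(a,b)=1}}\frac1a=\sum_{d\mid b}\frac{\mu(d)}d\big(\log x+O(\log2d)\big)=\frac{\varphi(b)}b\Big(\log x+O\big((\log\log p)^3\big)\Big),
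\]
where we used that $b/\varphi(b)$ and $\sum_{\ell\mid b}(\log\ell)/\ell$ are $O(\log\log p)$. Hence, uniformly in $x$ and $b$,
\[
\sum_{\substack{a\le x\\(a,b)=1}}\frac{bz_b^2}a=\frac{\mu^2(b)\,w(t_b)^2}{\varphi(b)\log p}\big(t_x+o(1)\big).
\]
Apply this with $x=\min(b,M/b)$, $x=b$ and $x=bT^3$, take successive differences, and sum over $b$. We obtain $\sum_{\D_j}v_{a,b}^2\le\int_0^{1/2}g_j(t)w(t)^2\,dt+o(1)$, where
\[
g_1(t)=\min(t,\thalf-t),\qquad g_2(t)=t-g_1(t)=\max(0,2t-\thalf),\qquad g_3(t)=0.
\]
By \eqref{integrals}, these integrals are $\frac38-\frac{11}{96}=\frac{25}{96}$, $\frac{11}{96}$ and $0$.
\end{proof}

\subsection{The proportion of nonzero values}

For $p\nmid n$, orthogonality of characters gives
\begin{align}
\E\,\chi(n)&=\mathbf 1_{n\equiv1\bmod p}+(-1)^\kappa\mathbf 1_{n\equiv-1\bmod p}+O(p^{-1}),\label{orth0}\\
\E\,\varepsilon_\chi\overline\chi(n)&=i^{-\kappa}p^{-1/2}\big(e(n/p)+(-1)^\kappa e(-n/p)\big)+O(p^{-1}),\label{orth1}\\
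\E\,\varepsilon_\chi^2\overline\chi(n)&=p^{-1}\big((-1)^\kappa S(1,n;p)+S(1,-n;p)\big)+O(p^{-1}),\label{orth2}
\end{align}
where $S(m,n;p)=\sum_{x=1}^{p-1}e((mx+n\overline x)/p)$ is the Kloosterman sum. Since $|\D|\le M^2T^3=R$, Lemma \ref{lem:diagonal} and the Cauchy--Schwarz inequality show that $\sum|u_r|$ and $\sum|v_{a,b}|$ are $O(R^{1/2})$. So when we average one of $U$, $V_j$ and their conjugates, or a product of two of them, the terms $O(p^{-1})$ above contribute $O(R/p)=o(1)$. We use this without further comment.

\begin{lemma}\label{lem:moments}
We have
\begin{equation}\label{norms}
\|U\|^2=\sum_{1<r\le R}u_r^2+o(1),\qquad\E\,V_j\overline{V_k}=\mathbf 1_{j=k}\sum_{\D_j}v_{a,b}^2+o(1).
\end{equation}
The proportion of primitive $\chi$ of parity $\kappa$ with $L(\frac12,\chi)\ne0$ is at least
\begin{equation}\label{proportion}
\big(1+\|\re(U+V_1+V_2)\|^2\big)^{-1}+o(1).
\end{equation}
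\end{lemma}

\begin{proof}
Applying \eqref{orth0} to the averages in \eqref{norms} leads to the congruences $r\equiv\pm r'$ and $ab'\equiv\pm a'b$ modulo $p$. The integers $r,r',ab',a'b$ lie in $[1,R]$, and $R<p/2$. Thus the sign is $+$, and $r=r'$ or $(a,b)=(a',b')$ respectively. This proves \eqref{norms}. In particular, $U,V_1,V_2$ have bounded norms and $\|V_3\|=o(1)$.

By \eqref{orth0}, $\E U=o(1)$. For $j=1,2$ we have $|\D_j|\le M^2$, so \eqref{orth1} gives $\E V_j\ll Mp^{-1/2}=o(1)$. Lemma \ref{lem:split} now yields
\[
\E\re Z=1+o(1),\qquad\|\re Z\|^2=1+\|\re(U+V_1+V_2)\|^2+o(1).
\]
As $\re Z=0$ whenever $L(\frac12,\chi)=0$, the Cauchy--Schwarz inequality bounds the proportion from below by $(\E\re Z)^2/\|\re Z\|^2$.
\end{proof}

\section{Error terms}

We first show that $U$ is nearly orthogonal to $V_1$ and $V_2$. The large sieve \cite[Theorem 7.7]{IK} states that if the real numbers $\xi_i$ are at least $\delta$ apart modulo $1$, then for any complex $c_r$,
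\begin{equation}\label{sieve}
\sum_i\Big|\sum_{r\le R}c_re(r\xi_i)\Big|^2\le(R+\delta^{-1})\sum_{r\le R}|c_r|^2.
\end{equation}

\begin{lemma}\label{lem:orthogonal}
The points $a\overline b/p$ with $(a,b)\in\D_1\cup\D_2$ are at least $1/R$ apart modulo $1$, and $\E\,\overline UV_j=o(1)$ for $j=1,2$.
\end{lemma}

\begin{proof}
Suppose that $a\overline b-a'\overline{b'}\equiv k\bmod p$ with $|k|\le p/R=T$. Then $p$ divides $ab'-a'b-kbb'$, which has absolute value at most $(T+1)M^2<p$. So $a/b-a'/b'=k$. Both fractions are reduced and lie in $(0,1]$, whence $(a,b)=(a',b')$. This proves the first claim. By \eqref{orth1}, the Cauchy--Schwarz inequality, Lemma \ref{lem:diagonal} and \eqref{sieve},
\[
\E\,\overline UV_j\ll\frac1{\sqrt p}\Big(\sum_{(a,b)\in\D_j}\Big|\sum_{1<r\le R}u_re\Big(\frac{ra\overline b}p\Big)\Big|^2\Big)^{1/2}+o(1)\ll\Big(\frac Rp\Big)^{1/2}+o(1)=o(1).\qedhere
\]
\end{proof}

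Next we use Weil's bound \cite[Corollary 11.12]{IK} and its usual consequence by completion \cite[\S12.2]{IK}: for $p\nmid h$,
\begin{equation}\label{weil}
|S(m,h;p)|\le2p^{1/2},\qquad\sum_{r\le R}e\Big(\frac{h\overline r}p\Big)\ll p^{1/2}\log p.
\end{equation}

\begin{lemma}\label{lem:square}
Each of $\E U^2$, $\E V_1^2$ and $\E\,UV_1$ is $o(1)$.
\end{lemma}

\begin{proof}
For any coefficients $c_n\ll T^{o(1)}$, \eqref{orth0} gives
\begin{equation}\label{short}
\E\sum_{1<n\le R^2}\frac{c_n\chi(n)}{\sqrt n}\ll T^{o(1)}\Big(\sum_{1\le k\le2R^2/p}\frac1{\sqrt{kp}}+\frac Rp\Big)\ll T^{o(1)}\frac Rp=o(1).
\end{equation}
By the divisor bound, $U^2$ is a sum of this form.

Let $B=\big(\sum_{\D_1}|v_{a,b}|\big)^2$. Then $B\ll|\D_1|\ll M\log p$, and so $B\log p=o(p^{1/2})$. By \eqref{orth2} and \eqref{weil}, we have $\E V_1^2\ll Bp^{-1/2}=o(1)$.

Finally, \eqref{orth1} and the Cauchy--Schwarz inequality in $r$ give
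\[
\E\,UV_1\ll\Big(\frac1p\sum_{r\le R}\Big|\sum_{(a,b)\in\D_1}v_{a,b}\,e\Big(\frac{a\overline b\overline r}p\Big)\Big|^2\Big)^{1/2}+o(1).
\]
Open the square. The residues $a\overline b$ are distinct by Lemma \ref{lem:orthogonal}, so \eqref{weil} applies to every off-diagonal term. The sum over $r$ is therefore $\ll R+Bp^{1/2}\log p=o(p)$.
\end{proof}

\section{Optimization}\label{sect:optimization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F=U+V_1$. Lemma \ref{lem:diagonal}, \eqref{norms} and Lemma \ref{lem:orthogonal} give
\[
\|F\|^2\le\frac{43}{24}+\frac{25}{96}+o(1)=\frac{197}{96}+o(1),\qquad\|V_2\|^2\le\frac{11}{96}+o(1),\qquad\E\,\overline FV_2=o(1).
\]
By Lemma \ref{lem:square} and \eqref{real}, $\|\re F\|^2=\frac12\|F\|^2+o(1)$. The triangle inequality now gives
\begin{equation}\label{triangle}
\begin{aligned}
\|\re(F+V_2)\|&\le\tfrac34\|\re F\|+\|\tfrac14F+V_2\|\\
&=\tfrac34\big(\thalf\|F\|^2\big)^{1/2}+\big(\tfrac1{16}\|F\|^2+\|V_2\|^2\big)^{1/2}+o(1).
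\end{aligned}
\end{equation}
For large $p$ this is at most
\[
\frac34\sqrt{\frac{197}{192}}+\sqrt{\frac{373}{1536}}+o(1)<0.760+0.493=1.253.
\]
Since $1.253^2<\frac{11}7$, the proportion \eqref{proportion} exceeds $(1+\frac{11}7)^{-1}=\frac7{18}$ for large $p$, in either parity.
\end{proof}

The classical mollifier corresponds to the constant weight $w=2$. Tilting the weight to $3-4t$ raises the variance of $Z$ from $2$ to $\frac{13}6$, but lowers the contribution of $V_2$ from $\frac14$ to $\frac{11}{96}$. This weight and the fraction $\frac14$ in \eqref{triangle} were chosen to keep the arithmetic simple.

We end with a refinement that is not needed for Theorem \ref{thm:main}. It uses the fact that the short part of $U$ cannot correlate with $\overline{V_2}$.

\begin{theorem}
Theorem \ref{thm:main} holds with $\frac25$ in place of $\frac7{18}$.
\end{theorem}

\begin{proof}
Let $P=\sum u_\ell\chi(\ell)$, summed over the primes $p^{1/10}<\ell\le M$. Uniformly for these primes, \eqref{mertens} and \eqref{zy} give $y_\ell=-\int_{t_\ell}^{1/2}w(t)\,dt+o(1)$, so that $\lambda_\ell=y_1+y_\ell=3t_\ell-2t_\ell^2+o(1)$. Also $W(\ell T/R)=1+o(1)$. By \eqref{orth0} and \eqref{mertens},
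\[
\|P\|^2=\sum u_\ell^2+o(1)=\int_{1/10}^{1/2}(3t-2t^2)^2\frac{dt}t+o(1)=0.6464+o(1).
\]
The proofs of \eqref{norms} and of Lemmas \ref{lem:orthogonal} and \ref{lem:square} apply unchanged to any subsum of $U$. Thus \eqref{triangle} holds with $F-P$ in place of $F$, and $\|F-P\|^2\le\frac{197}{96}-0.6464+o(1)<1.406$. For $G=F-P+V_2$ and large $p$, this gives $\|\re G\|<1.08$. We also have $\E\,\overline PG=o(1)$, by \eqref{orth0} and Lemma \ref{lem:orthogonal} applied to $P$.

Now take $X=pT$ in \eqref{afe}. The second sum is negligible, as are the terms $n>pT^2$ of the first. Since $M^2pT^2=R^2$, the product $PZ$ is, up to $o(1)$, a sum of the form \eqref{short}. So are $P$ and $P^2$. As $\|Z-1-P-G\|=o(1)$, it follows that $\E\,PG=o(1)$. By \eqref{real},
\[
\|\re(P+G)\|^2=\thalf\|P\|^2+\|\re G\|^2+o(1)\le0.3232+1.08^2+o(1)<1.49
\]
for large $p$. Since $P+G=U+V_1+V_2$, the proportion \eqref{proportion} exceeds $\frac25$.
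\end{proof}

\end{document}
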